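\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bG}{\overline{\Gamma}}

\begin{document}

\title{Quantum $K$-Theory of Flag Varieties, Quantum Tori, and Rietsch's Mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mirror theorem in equivariant quantum $K$-theory for every flag variety $G/P$ of type $A$, $D$ or $E$. The $J$-function is a period of the quantized Rietsch mirror of $G/P$, and the loop parameter $q$ is the parameter of the quantization. The integrand is the product of the quantum dilogarithms of the terms of the superpotential, with explicit Gaussian factors and commutator corrections. For minuscule varieties, and for the adjoint varieties of type $E$, the commutator corrections can be omitted. This lifts the period form of the mirror theorems of Lam-Templier and Chow to $K$-theory.
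\end{abstract}
\maketitle

\section{Introduction}

The quantum $K$-theory of Givental and Lee is built from holomorphic Euler characteristics on spaces of stable maps. Its basic generating series is the $J$-function, whose $q$-difference equations give the relations of the quantum $K$-ring \cite{IMT}. The localized equivariant $K$-ring of a flag variety $G/P$ is generated by line bundles, so in this case the equivariant $J$-function determines the ring.

For partial flag varieties of type $A$, Huq-Kuruvilla \cite{HK} used this principle to prove the Whitney presentation and to explain the Coulomb branch equations. The key step is to replace the flag variety by a toric variety, its abelianization. This needs a description of $G/P$ as a GIT quotient of a vector space, which is not available in general.

In cohomology there is a second way to trade $G/P$ for a torus, and it works in every type. Rietsch \cite{Rie} constructed a mirror of $G/P$, an open Richardson variety of the dual group with a superpotential $W$. On a torus chart $W$ has the form
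$$W=\sum_i x_i+\sum_j Q_j\,y_{\theta_j},$$
with one Laurent polynomial $x_i$ for each simple root, and one Laurent polynomial $y_{\theta_j}$ for each Novikov variable $Q_j$. Her mirror conjecture was proved by Lam-Templier \cite{LT} for minuscule varieties and by Chow \cite{Chow} in general. It implies the following identity, where $\CT$ is the constant term.

\begin{thm*}[Lam-Templier, Chow]
The cohomological $J$-function of $G/P$, restricted to a point and with $\hbar=1$, is $\CT(e^W)$.
\end{thm*}

We prove the equivariant $K$-theoretic version of this statement for simply-laced $G$. Two changes are needed. The exponential is replaced by the quantum dilogarithm $e_q(x)=\sum_k x^k/(q)_k$, where $(q)_k=(1-q)\cdots(1-q^k)$. Less obviously, the mirror itself becomes noncommutative: its chart is replaced by a quantum torus with parameter $v=q^{1/2}$. Thus $e^W$ becomes the ordered product
$$\prod_j e_q(Q_jy_{\theta_j})\prod_i e_q(x_i).$$
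Let $y^{(d)}$ be the coefficient of $Q^d$ in the first product. For a dominant weight $\lambda$, the \emph{period} $\langle f\rangle_\lambda$ is the normalized constant term of $D_\lambda^{-1}f\prod_ie_q(x_i)$, where $D_\lambda$ is a monomial. Let $J^P_d(z,q)$ be the coefficient of $Q^d$ in the equivariant $J$-function at the base point.

\begin{thm}\label{intro1}
Let $G$ be simply-laced and let $P$ be any parabolic subgroup. For every degree $d$ and dominant weight $\lambda$,
$$J^P_d(q^\lambda,q)=\sum_{a}v^{F(a)}q^{(\lambda,\kappa(a))}\big\langle \delta^{(a)}y^{(d)}\big\rangle_\lambda .$$
The sum is finite. The operator $\delta^{(a)}$ is an iterated $q$-commutator with the $x_i$ belonging to the Levi subgroup, with $\delta^{(0)}=1$. The quadratic function $F$ and the affine function $\kappa$ are given in \eqref{Fdef}.
\end{thm}

These values determine the rational function $J^P_d(z,q)$, and hence the entire equivariant $J$-function. The terms with $a\neq0$ disappear in the cohomological limit. In many cases they are not needed in $K$-theory either.

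\begin{thm}\label{intro2}
Let $G$ be simply-laced and $P$ maximal. Suppose that $G$ has type $A$, or that the node of $P$ is an end node or the branch node of the Dynkin diagram. Then, for a suitable order of the factors $e_q(x_i)$,
$$J^P_d(q^\lambda,q)\doteq\big\langle y^{(d)}\big\rangle_\lambda ,$$
where $\doteq$ denotes equality up to a power of $v$.
\end{thm}

The power of $v$ is fixed by the fact that the left side lies in $1+q\mathbb{Z}[[q]]$. Theorem \ref{intro2} covers all minuscule varieties: Grassmannians, even quadrics, spinor varieties, the Cayley plane and the Freudenthal variety. It also covers the adjoint varieties of $E_6$, $E_7$ and $E_8$.

Our results have two limitations. We do not treat groups with two root lengths, since Theorem \ref{BF} is false for them as stated. We also work at the level of the $J$-function, and do not identify the Schubert classes on the mirror.

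\subsection*{Connection to other work}
In cohomology, the mirror theorem for complete flags is due to Givental \cite{Giv} in type $A$ and to Rietsch \cite{Rie2} in general. Grassmannians were treated by Marsh-Rietsch \cite{MR}.

In $K$-theory, Givental-Lee \cite{GL} and Braverman-Finkelberg \cite{BF} identified the $J$-function of $G/B$ with a pairing of Whittaker vectors, which satisfies the fermionic recursion of \cite{FFJMM}. For $P=B$, Theorem \ref{intro1} is a rewriting of their results. The new content is the parabolic case. In type $A$ there are also formulas of Gelfand-Tsetlin type \cite{GLO} and of abelianized type \cite{GY,Yan}. The recent papers \cite{BHIKY,Toda,Pos} concern presentations and positivity in quantum $K$-theory, rather than mirrors.

Several of our tools are borrowed. That $G/P$ is reached from $G/B$ by sending Novikov variables to $1$ is an idea of Kato \cite{Kato}, and Proposition \ref{limit} is a version of it for $J$-functions. The quantum torus is that of Feigin and Berenstein \cite{Ber}, and the $q$-boson operators are those of Kashiwara \cite{Kas}. Goncharov-Shen \cite{GS} showed, in a related setting, that the terms of a quantized potential satisfy quantum group relations.

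\section{The $J$-Function and Zastava Spaces}

\subsection{Notation}
Let $G$ be simple, simply connected and simply-laced. Its simple roots are $\alpha_1,\dots,\alpha_r$ and its fundamental weights are $\omega_1,\dots,\omega_r$. We normalize $(\alpha_i,\alpha_i)=2$ and identify roots with coroots. For $\beta=\sum\beta_i\alpha_i$ and $\gamma=\sum\gamma_i\alpha_i$, put
$$(q)_\beta=\prod_i(q)_{\beta_i},\qquad b(\beta,\gamma)=\sum_{i<k}\beta_i\gamma_k(\alpha_i,\alpha_k).$$
We also write $(u;q)_\infty=\prod_{k\ge0}(1-q^ku)$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$.

We number the nodes so that the Levi subgroup of $P$ has nodes $L=\{p+1,\dots,r\}$. Its Weyl group is $W_L$, with longest element $w_L$. Degrees of curves in $G/P$ are written $d=\sum_{j\le p}d_j\alpha_j$.

\subsection{$J$-Function}
Let $\mathcal{L}$ be the cotangent line on $\overline{M}_{0,1}(G/P,d)$. The $J$-function is
$$1+\sum_{d>0}Q^d\,ev_*\frac{1}{(1-q)(1-q\mathcal{L})}.$$
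This differs from the convention of \cite{HK} by a factor $1-q$. We let $J^P_d(z,q)$ be the restriction of the $Q^d$ term to the base point $o$. Here $z^\alpha$, for $\alpha$ a positive root outside the Levi, are the characters of the cotangent space at $o$. The restrictions to the other fixed points are obtained by acting on $z$ with the Weyl group. The substitution $z=q^\lambda$ means $z^\beta=q^{(\lambda,\beta)}$. For $P=B$ we write $J_\beta$.

\subsection{Zastava Spaces}
Let $\tau$ be a coordinate on $\mathbb{P}^1$, and let $u_j^+$ be a highest weight vector of $V(\omega_j)$. The Zastava space $Z^P_d$ is the reduced affine scheme of tuples $(\phi_j)_{j\le p}$ satisfying the Pl\"ucker relations, where $\phi_j\in V(\omega_j)[\tau]$ has leading term $u_j^+\tau^{d_j}$. Equivalently,
$$\phi_j=\pi_j(\tau)\,n(\tau)u_j^+,$$
where $\pi_j$ is monic of degree $d_j$, and $n$ is a rational map to the opposite unipotent radical $U_P^-$ with $n(\infty)=1$. We grade $\mathbb{C}[Z^P_d]$ by giving the coefficients of $\tau^{d_j-k}$ in $\phi_j$ degree $k$, and record the degree by $q$. For $P=B$ we write $Z_\beta$.

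\begin{thm}[Braverman-Finkelberg {\cite[\S1]{BF}}]\label{BF}
$Z_\beta$ is irreducible and normal, with rational singularities. The character of $\mathbb{C}[Z_\beta]$ is $J_\beta$, and
\begin{equation}\label{ferm}
J_\beta=\sum_{0\le\beta'\le\beta}\frac{q^{(\beta',\beta')/2}z^{\beta'}}{(q)_{\beta-\beta'}}J_{\beta'}.
\end{equation}
\end{thm}

\begin{prop}\label{limit}
Fix $d$ and $m\geq 0$. If $\beta=\sum_{i\in L}\beta_i\alpha_i$ and all $\beta_i$ are large, then
$$J_{d+\beta}\equiv J^P_d\,J_\beta \pmod{q^{m+1}}.$$
\end{prop}

\begin{proof}
For a point of $Z_{d+\beta}$, factor $n=n_Pn_L$, with $n_P$ valued in $U_P^-$ and $n_L$ valued in the Levi. Record the coefficients of $\tau^{-1},\dots,\tau^{-m}$ in $\log n_L$ and in $\tau^{-\beta_i}\pi_i$ for $i\in L$. These are regular functions, because the coordinates of $n$ are polynomials in the components of the $\phi_i/\pi_i$. We obtain an equivariant morphism
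$$\psi:Z_{d+\beta}\to Z^P_d\times\mathbb{A},$$
where the affine space $\mathbb{A}$ depends only on $m$.

We construct a section of $\psi$. Given a point of the target, let $\log n_L$ be the prescribed polynomial in $\tau^{-1}$. There is a constant $c$, depending only on $G$ and $m$, such that $\tau^c\prod_{j\le p}\pi_j^c$ clears the denominators of $n_Pn_Lu_i^+$ for all $i\in L$. Let $\pi_i$ be this polynomial times a monic polynomial of the complementary degree, which is at least $m$ when $\beta_i$ is large. The first $m$ non-leading coefficients of the second factor are determined by the prescribed expansion of $\pi_i$, and we set the others to zero. All of these operations are polynomial in the coordinates, so they define a section.

It follows that $Z^P_d$ is irreducible and that $\mathbb{C}[Z^P_d]$ is a direct summand of $\mathbb{C}[Z_{d+\beta}]$. By Boutot's theorem \cite{Bou}, $Z_d^P$ is normal with rational singularities.

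Now consider the stack of stable maps to $\mathbb{P}^1\times G/P$ of degree $(1,d)$ which, near $\infty$, are the graph of a map sending $\infty$ to $o$. It is smooth, and it maps properly and birationally to $Z^P_d$ (see \cite{Bra}). So the equivariant Euler characteristic of its structure sheaf is the character of $\mathbb{C}[Z^P_d]$. For $d>0$ the fixed locus of loop rotation is $ev^{-1}(o)\subset\overline{M}_{0,1}(G/P,d)$, with conormal bundle $q+q\mathcal{L}$. By localization this character is $J^P_d$.

Finally, $\psi^*$ is injective because $\psi$ has a section. It is surjective in degrees at most $m$. Indeed, the generators of such degrees are the first $m$ coefficients at $\infty$ of $\tau^{-\deg\pi_i}\pi_in_Pn_Lu_i^+$, and these are pulled back by $\psi$. Hence $J_{d+\beta}\equiv J^P_d\operatorname{ch}\mathbb{C}[\mathbb{A}]$. The case $d=0$ gives $J_\beta\equiv\operatorname{ch}\mathbb{C}[\mathbb{A}]$.
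\end{proof}

\section{The Mirror and its Quantization}

\subsection{The Quantum Torus}
Fix a reduced expression $w=w_0w_L=s_{i_\ell}\cdots s_{i_1}$, so $\ell=\dim G/P$. The roots $\rho_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are the positive roots outside the Levi. Let $\mathcal{T}$ be the $\mathbb{Q}(v)$-algebra generated by $t_1^{\pm1},\dots,t_\ell^{\pm1}$ with
$$t_lt_k=v^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l\qquad(k<l).$$
It is graded by $\wt t_k=\alpha_{i_k}$, and the monomials $t^c=t_1^{c_1}\cdots t_\ell^{c_\ell}$ form a basis. The constant term $\CT$ is a trace on $\mathcal{T}$. Put
$$x_i=\sum_{i_k=i}t_k,\qquad x^{(\beta)}=\frac{x_1^{\beta_1}\cdots x_r^{\beta_r}}{(q)_\beta},\qquad D_\lambda=t_1^{(\lambda,\rho_1)}\cdots t_\ell^{(\lambda,\rho_\ell)}.$$
By the $q$-multinomial theorem, the coefficient of $t^c$ in $\sum_\beta x^{(\beta)}$ is a power of $v$ divided by $\prod_k(q)_{c_k}$, for every $c\in\mathbb{Z}_{\ge0}^\ell$.

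Let $\lambda_k=s_{i_k}\cdots s_{i_1}\lambda$. Then $\lambda_{k-1}-\lambda_k=(\lambda,\rho_k)\alpha_{i_k}$ and $(\alpha_{i_k},\lambda_{k-1}+\lambda_k)=0$. It follows that $\wt D_\lambda=\lambda-w\lambda$, and that for homogeneous $f$,
\begin{equation}\label{Dcomm}
fD_\lambda=v^{(\wt f,\,\lambda+w\lambda)}D_\lambda f.
\end{equation}

We define the $q$-commutator with $x_i$ by
\begin{equation}\label{delta}
\delta_i(f)=fx_i-v^{-(\alpha_i,\wt f)}x_if.
\end{equation}
It satisfies the twisted Leibniz rule
\begin{equation}\label{leib}
\delta_i(ff')=v^{-(\alpha_i,\wt f')}\delta_i(f)f'+f\delta_i(f').
\end{equation}

\subsection{The Superpotential}
From now on $V(\omega_j)$ is the module over the quantum group $U_v(\mathfrak{g})$, with generators $\mathsf{e}_i,\mathsf{f}_i$ and the usual divided powers $\mathsf{f}_i^{(c)}$. Fix $j\le p$. The lowest weight of $V(\omega_j)$ is $w\omega_j$. Let $\xi$ be the coefficient of a lowest weight vector, and define the quantum minors
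$$\Delta(u)=\sum_{c\in\mathbb{Z}_{\ge0}^\ell}v^{-\sum_k\binom{c_k}{2}}\,\xi\big(\mathsf{f}^{(c)}u\big)\,t^c,\qquad \mathsf{f}^{(c)}=\mathsf{f}_{i_\ell}^{(c_\ell)}\cdots\mathsf{f}_{i_1}^{(c_1)}.$$
Along a reduced word, an extremal weight can only be reached through the intermediate extremal weights. So $\Delta(u_j^+)$ is a nonzero multiple of $D_{\omega_j}$ (see \cite{Ber}).

The vector $\mathsf{f}_ju_j^+$ generates an irreducible module $V_j$ over the quantum Levi subalgebra. Since $\alpha_j$ pairs with every positive Levi root to $0$ or $-1$, this module is minuscule. It therefore has a basis $u_\mu$, indexed by $\mu\in W_L\alpha_j$, with $u_\mu$ of weight $\omega_j-\mu$ and $u_{\alpha_j}=\mathsf{f}_ju_j^+$. For $i\in L$ with $(\alpha_i,\mu)=-1$ we have $\mathsf{f}_iu_\mu=u_{\mu+\alpha_i}$ and $\mathsf{e}_iu_{\mu+\alpha_i}=u_\mu$. The Levi generators act by zero in all other cases. Put
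$$y_\mu=v^{\hgt\mu-1}\Delta(u_\mu)\Delta(u_j^+)^{-1},\qquad \theta_j=w_L\alpha_j,\qquad y^{(d)}=\frac{y_{\theta_1}^{d_1}\cdots y_{\theta_p}^{d_p}}{(q)_d}.$$
The element $y_\mu$ has weight $-\mu$. At $v=1$, the sum $\sum x_i+\sum Q_jy_{\theta_j}$ is Rietsch's superpotential in the form given by Berenstein-Kazhdan \cite{BK} (see also \cite{LT}).

Let $\Phi=\bigcup_{j\le p}W_L\alpha_j$. We set $y_0=1$, and $y_\mu=0$ for $\mu\notin\Phi\cup\{0\}$.

\begin{lem}\label{mirrorrel}
For all $\mu\in\Phi$ and all $i$, we have $\delta_i(y_\mu)=(1-q)y_{\mu-\alpha_i}$.
\end{lem}

\begin{proof}
Let $u\in V(\omega_j)$ have weight $\eta$, and put $\eta'=w\omega_j$. We first show that
\begin{equation}\label{minor}
\Delta(u)x_i-v^{-(\alpha_i,\eta+\eta')}x_i\Delta(u)=v^{-(\alpha_i,\eta')}(v^{-1}-v)\Delta(\mathsf{e}_iu).
\end{equation}
Fix $c$ with $\wt t^c=\eta-\eta'+\alpha_i$. For $k$ with $i_k=i$ and $c_k>0$, let $c^k$ be $c$ with $c_k$ lowered by one. Put
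$$A_k=\sum_{l<k}c_l(\alpha_i,\alpha_{i_l}),\qquad B_k=\sum_{l>k}c_l(\alpha_i,\alpha_{i_l}),\qquad m_k=(\alpha_i,\eta)-A_k-c_k+1.$$
Then $t^{c^k}t_k=v^{B_k}t^c$ and $t_kt^{c^k}=v^{A_k}t^c$. Since $A_k+B_k+2c_k-2=(\alpha_i,\eta-\eta')$,
$$v^{B_k}-v^{A_k-(\alpha_i,\eta+\eta')}=v^{1-c_k-(\alpha_i,\eta')}(v-v^{-1})[m_k].$$
So the coefficient of $t^c$ on the left of \eqref{minor} is
$$v^{-\sum_l\binom{c_l}{2}-(\alpha_i,\eta')}(v-v^{-1})\sum_k[m_k]\,\xi\big(\mathsf{f}^{(c^k)}u\big).$$
By the commutation relation of $U_v(\mathfrak{sl}_2)$, the last sum is $\xi(\mathsf{e}_i\mathsf{f}^{(c)}u-\mathsf{f}^{(c)}\mathsf{e}_iu)$. Since $\xi\mathsf{e}_i=0$, this proves \eqref{minor}.

Combining \eqref{minor} with \eqref{Dcomm} gives
$$\delta_i\big(\Delta(u)\Delta(u_j^+)^{-1}\big)=v^{(\alpha_i,\omega_j)-1}(1-q)\,\Delta(\mathsf{e}_iu)\Delta(u_j^+)^{-1}.$$
For $i\in L$ this is the claim. For $i\le p$, the vector $\mathsf{e}_iu_\mu$ vanishes for weight reasons, except that $\mathsf{e}_ju_{\alpha_j}=u_j^+$. This gives the remaining cases.
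\end{proof}

\subsection{The Mirror Formula}
Let $\lambda$ be dominant and put $\nu=\lambda-w\lambda$. For $f\in\mathcal{T}$ of weight $-\beta$ with $\beta\ge0$, define
\begin{equation}\label{period}
\langle f\rangle_\lambda=v^{-b(\nu,\beta)}\,\frac{\CT\big(D_\lambda^{-1}f\,x^{(\beta+\nu)}\big)}{\CT\big(D_\lambda^{-1}x^{(\nu)}\big)}.
\end{equation}
The denominator is a power of $v$ divided by $\prod_k(q)_{(\lambda,\rho_k)}$, so it is nonzero.

Orient each edge of the Dynkin diagram of $L$ towards its larger endpoint. Choose a reduced word $(h_1,\dots,h_N)$ of $w_L$ which is \emph{adapted} to this orientation. This means that $h_k$ is a sink after the arrows at $h_1,\dots,h_{k-1}$ have been reversed in turn. Such a word exists for every orientation \cite[\S4]{Lus90}. Put
$$w_k=s_{h_k}\cdots s_{h_1},\qquad n_k=-(\alpha_{h_k},w_{k-1}d).$$
For $a\in\mathbb{Z}_{\ge0}^N$ and $0\le k\le N$, put
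$$\delta^{(a)}=\frac{\delta_{h_1}^{a_1}\cdots\delta_{h_N}^{a_N}}{(q)_{a_1}\cdots(q)_{a_N}},\qquad \gamma^k=\sum_{l>k}(n_l-a_l)\alpha_{h_l},$$
and
\begin{equation}\label{Fdef}
\begin{aligned}
F(a)&=(\gamma^0,\gamma^0)-b(\gamma^0,\gamma^0)-b(d,d)+\sum_{k=1}^N\Big((\omega_{h_k},\gamma^k)(\alpha_{h_k},\gamma^k)+n_ka_k-\tbinom{n_k+1}{2}\Big),\\
\kappa(a)&=\gamma^0+\sum_{k=1}^N(\omega_{h_k},\gamma^k)\,\alpha_{h_k}.
\end{aligned}
\end{equation}
This completes the statement of Theorem \ref{intro1}. The element $\delta^{(a)}y^{(d)}$ has weight $-(d+\gamma^0)$. By Lemma \ref{mirrorrel} it vanishes unless $\gamma^0\ge0$, so the sum over $a$ is finite.

\begin{ex}
For $\mathbb{P}^2$ we have $x_1=t_1$, $x_2=t_2$ and $y_{\theta_1}=v(t_1t_2)^{-1}$. With $\lambda=0$ and $k=d-a_1$, the theorem is the $q$-Chu-Vandermonde identity
$$\frac{1}{(q)_d^3}=\sum_{k=0}^d\frac{q^{k^2}}{(q)_d\,(q)_k^2\,(q)_{d-k}}.$$
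\end{ex}

\begin{remark}
At $q=1$ the term indexed by $a$ has a pole of order at most $\hgt d+\hgt(w_Ld)-\sum a_k$. Since $\hgt d+\hgt(w_Ld)=\int_dc_1(G/P)$, only $a=0$ contributes to the limit of $(1-q)^{\int_dc_1}J^P_d$. For $\lambda=0$ this limit is the coefficient of $Q^d$ in $\CT(e^W)$.
\end{remark}

\subsection{Proof Strategy}
We write both $J_\beta$ and the periods as traces on a Fock space. By Proposition \ref{limit}, $J^P_d$ is then a trace containing one operator $\Gamma_i$ for each Levi node. Moving $\Gamma_i$ past a root vector reflects the root. We carry the $\Gamma_i$ around the trace along the word $(h_1,\dots,h_N)$, which turns each $\alpha_j$ into $\theta_j$. At that point the $\Gamma_i$ decouple, and a period of the mirror of $G/P$ remains.

\section{Periods as Traces}

\subsection{$q$-Bosons}
Let $\mathcal{F}$ be the positive part of $U_v(\mathfrak{g})$, with scalars extended to $\mathbb{Q}((v))$. Its generators are $X_i$, of weight $\alpha_i$. We also write $X_i$ for the operator of left multiplication. Let $Y_i$ be the twisted derivation with
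$$Y_i(X_k)=(1-q)\delta_{ik},\qquad Y_i(uu')=Y_i(u)u'+v^{(\alpha_i,\wt u)}uY_i(u').$$
As operators on $\mathcal{F}$,
\begin{equation}\label{boson}
Y_iX_k=v^{(\alpha_i,\alpha_k)}X_kY_i+(1-q)\delta_{ik}.
\end{equation}
We use three standard facts (\cite[\S3]{Kas}, \cite[Ch.~1]{Lus}):
\begin{itemize}
\item the $Y_i$ satisfy the quantum Serre relations;
\item only the scalars are killed by all of the $Y_i$;
\item $\mathcal{F}=\bigoplus_{n\ge0}X_i^n\ker Y_i$ for each $i$.
\end{itemize}

We define $X^{(\beta)}$ and $Y^{(\beta)}$ in the same way as $x^{(\beta)}$. We define $\delta_i$ on homogeneous operators by \eqref{delta}, with $X_i$ in place of $x_i$. Thus $\delta_i(Y_k)=(1-q)\delta_{ik}$.

For an operator $A$ of weight zero, put
$$\Tr(A)=\frac{\sum_\beta z^\beta\operatorname{tr}(A|\mathcal{F}_\beta)}{\sum_\beta z^\beta\dim\mathcal{F}_\beta}.$$
This is a power series in the $z^{\alpha_i}$. We set $\Tr(A)=0$ if $A$ has nonzero weight. Then
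\begin{equation}\label{cyc}
\Tr(AB)=z^{\wt A}\Tr(BA).
\end{equation}
For a polynomial $f$ in the $Y_i$ of weight $-\beta$, put $\Lambda(f)=\Tr(fX^{(\beta)})$.

\subsection{The Recursion}
Let $f$ have weight $-\beta$. By induction on $k$ and the $q$-Pascal rule,
$$f\,\frac{x_i^k}{(q)_k}=\sum_{a=0}^kv^{(k-a)(\alpha_i,\beta-a\alpha_i)}\frac{x_i^{k-a}}{(q)_{k-a}}\,\frac{\delta_i^af}{(q)_a}.$$
Apply this for $i=1,\dots,r$ in turn. Writing $\delta^{[\sigma]}=\delta_r^{\sigma_r}\cdots\delta_1^{\sigma_1}/(q)_\sigma$ and $\beta'=\beta-\sigma$, we obtain
\begin{equation}\label{normal}
f\,x^{(\beta+\nu)}=\sum_{0\le\sigma\le\beta+\nu}v^{(\beta'+\nu,\beta')+b(\beta'+\nu,\sigma)}\,x^{(\beta'+\nu)}\,\delta^{[\sigma]}f.
\end{equation}
This uses only the definition \eqref{delta}, so it also holds for operators on $\mathcal{F}$. Taking $\nu=0$ and using \eqref{cyc} gives
\begin{equation}\label{rec}
\Lambda(f)=\sum_{0\le\sigma\le\beta}v^{(\beta',\beta')+b(\beta',\sigma)}z^{\beta'}\Lambda\big(\delta^{[\sigma]}f\big),\qquad\Lambda(1)=1.
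\end{equation}
The term $\sigma=0$ is $q^{(\beta,\beta)/2}z^\beta\Lambda(f)$. Hence \eqref{rec} determines $\Lambda(f)$ by induction on $\beta$. It also shows that $\Lambda(f)$ is a rational function which is regular at $z=q^\lambda$ for dominant $\lambda$.

\begin{prop}\label{GB}
For any order of the factors,
$$J_\beta=\Tr\Big(\prod_i\frac{Y_i^{\beta_i}X_i^{\beta_i}}{(q)_{\beta_i}^2}\Big).$$
\end{prop}

\begin{proof}
Since \eqref{rec} holds for every numbering of the nodes, we may take the order $1,\dots,r$. By \eqref{boson}, the right side is $v^{-b(\beta,\beta)}\Lambda(Y^{(\beta)})$. By \eqref{leib},
$$\delta^{[\sigma]}Y^{(\beta)}=v^{b(\sigma,\beta)}Y^{(\beta')}/(q)_\sigma.$$
We also have $b(\beta',\sigma)+b(\sigma,\beta)=b(\beta,\beta)-b(\beta',\beta')$. So \eqref{rec} says that the right side satisfies \eqref{ferm}, which has only one solution with $J_0=1$.
\end{proof}

\subsection{Root Vectors}
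For $i\in L$ and a homogeneous polynomial $f$ in the $Y_k$, put
$$\ad_i(f)=\frac{Y_if-v^{(\alpha_i,\wt f)}fY_i}{v^{-1}-v}.$$
Up to a scalar this is the adjoint action, so the $\ad_i$ satisfy the Serre relations. From \eqref{leib} we get, for every node $k$,
\begin{equation}\label{comm}
\delta_k\ad_i(f)-\ad_i\delta_k(f)=\delta_{ik}(1-q)\,[(\alpha_i,\wt f)]\,f.
\end{equation}
Fix $j\le p$. Under $\mathsf{e}_i=\delta_i/(1-q)$ and $\mathsf{f}_i=\ad_i$, the operator $Y_j$ generates a highest weight module over the quantum Levi subalgebra. The Serre relations for the $Y_k$ say that this module is integrable, so it is isomorphic to $V_j$. Let $g_\mu$ correspond to $u_\mu$, with $g_{\alpha_j}=Y_j$. We set $g_0=1$, and $g_\mu=0$ for $\mu\notin\Phi\cup\{0\}$.

For $k\le p$ the operator $\delta_k$ commutes with every $\ad_i$, and $\ad_i(1)=0$. Therefore, for all $\mu\in\Phi$ and all $k$,
\begin{equation}\label{grel}
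\delta_k(g_\mu)=(1-q)g_{\mu-\alpha_k}.
\end{equation}

\begin{prop}\label{pertrace}
Let $f$ be a homogeneous noncommutative polynomial in variables indexed by $\Phi$. For dominant $\lambda$,
$$\langle f(y)\rangle_\lambda=\Lambda(f(g))\big|_{z=q^\lambda}.$$
\end{prop}

\begin{proof}
By \eqref{leib}, \eqref{grel} and Lemma \ref{mirrorrel}, the $\delta_i$ act on polynomials in the $y_\mu$ and on polynomials in the $g_\mu$ by the same formulas. So it suffices to show that the periods satisfy \eqref{rec} with $z=q^\lambda$.

Apply $\CT(D_\lambda^{-1}\,\cdot\,)$ to \eqref{normal}. Only $\sigma\le\beta$ contributes. For $f'$ of weight $-\beta'$, equation \eqref{Dcomm} gives
$$\CT\big(D_\lambda^{-1}x^{(\beta'+\nu)}f'\big)=v^{(\beta',\lambda+w\lambda)}\CT\big(D_\lambda^{-1}f'x^{(\beta'+\nu)}\big).$$
Together with $v^{(\nu,\beta')}$, this factor gives $q^{(\lambda,\beta')}$. The remaining factor $v^{b(\nu,\sigma)}$ is absorbed by the normalization in \eqref{period}.
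\end{proof}

\section{Removing the Levi Subgroup}

\subsection{The Operators $\Gamma_i$}
For $i\in L$ and $m\in\mathbb{Z}$, define
$$\Gamma_i^{(m)}=\lim_{k\to\infty}Y_i^kX_i^{k+m},\qquad\Gamma_i=\Gamma_i^{(0)}.$$
The limit exists $v$-adically on each weight space. Indeed, for $u\in\ker Y_i$ it sends $X_i^nu$ to $(q^{n+m+1};q)_\infty X_i^{n+m}u$ if $n+m\ge0$, and to zero otherwise.

Put $C=\Tr(\Gamma_{p+1}\cdots\Gamma_r)$. It has nonzero constant term, and by Proposition \ref{GB} it does not depend on the order of the factors. Passing to the limit in Propositions \ref{limit} and \ref{GB}, one power of $z$ at a time, gives
\begin{equation}\label{start}
C\,J^P_d=v^{-b(d,d)}\Tr\big(\Gamma_{p+1}\cdots\Gamma_r\,Y^{(d)}X^{(d)}\big).
\end{equation}
Here too the $\Gamma_i$ may be taken in any order.

\begin{lem}\label{pass}
Let $\mu\in\Phi$ and $i\in L$. If $(\alpha_i,\mu)=0$, then $g_\mu$ commutes with $Y_i$ and with $\Gamma_i^{(m)}$. If $(\alpha_i,\mu)=-1$, then
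$$\Gamma_i^{(m)}g_\mu=v^mg_{\mu+\alpha_i}\Gamma_i^{(m+1)},\qquad Y_ig_{\mu+\alpha_i}=v^{-1}g_{\mu+\alpha_i}Y_i.$$
\end{lem}

\begin{proof}
In the first case $\delta_i$ and $\ad_i$ both kill $g_\mu$, so it commutes with $X_i$ and $Y_i$.

In the second case, drop the index $i$ and write $g=g_\mu$ and $g'=g_{\mu+\alpha_i}$. The relations $\delta g=0$, $\ad g=g'$ and $\ad g'=0$ read
$$Xg=vgX,\qquad Yg=vgY+(v^{-1}-v)g',\qquad Yg'=v^{-1}g'Y.$$
Hence
$$Y^kX^{k+m}g=v^{2k+m}g\,Y^kX^{k+m}+v^m(1-q^k)\,g'\,Y^{k-1}X^{k+m}.$$
Now let $k\to\infty$.
\end{proof}

For $0\le k\le N$ put
$$G_k=\frac{g_{w_k\alpha_1}^{d_1}\cdots g_{w_k\alpha_p}^{d_p}}{(q)_d}.$$
Thus $G_0=Y^{(d)}$, and $G_N$ is obtained from $y^{(d)}$ by replacing $y$ with $g$. Since $w_{k-1}^{-1}\alpha_{h_k}$ is a positive Levi root, $(\alpha_{h_k},w_{k-1}\alpha_j)$ is $0$ or $-1$. The second case occurs for exactly $n_k$ of the factors of $G_{k-1}$. So, with $i=h_k$ and $n=n_k$, Lemma \ref{pass} gives
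\begin{equation}\label{passG}
\Gamma_i^{(m)}G_{k-1}=v^{nm+\binom n2}G_k\Gamma_i^{(m+n)},\qquad Y_iG_k=v^{-n}G_kY_i.
\end{equation}

We cannot yet carry $\Gamma_i$ around the trace, because it does not commute with $X^{(d)}$. We therefore split off a part of $\Gamma_i$ which does.

\subsection{Splitting the Fock Space}
Let $\mathcal{F}_L$ be the subalgebra generated by the $X_i$ with $i\in L$, and let $\mathcal{F}_P=\bigcap_{i\in L}\ker Y_i$.

\begin{lem}
Multiplication $\mathcal{F}_P\otimes\mathcal{F}_L\to\mathcal{F}$ is bijective.
\end{lem}

\begin{proof}
For $j\le p$ the operator $X_j$ preserves $\mathcal{F}_P$. For $i\in L$ and $u\in\mathcal{F}_P$, the element
$$E_i(u)=X_iu-v^{-(\alpha_i,\wt u)}uX_i$$
lies in $\mathcal{F}_P$. So the image is a left ideal containing $1$, and the map is surjective.

For $u\in\mathcal{F}_P$, $u'\in\mathcal{F}_L$ and $i\in L$ we have $Y_i(uu')=v^{(\alpha_i,\wt u)}uY_i(u')$. Given a nonzero element of the kernel, apply such $Y_i$ repeatedly to its component of greatest height in $\mathcal{F}_L$. This produces a nonzero element of the kernel in $\mathcal{F}_P\otimes1$, which is impossible.
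\end{proof}

An \emph{outer operator} is one of the form $uu'\mapsto B(u)u'$, with $B$ a homogeneous operator on $\mathcal{F}_P$. A \emph{Levi operator} is one of the form $uu'\mapsto v^{-(\wt A,\wt u)}uA(u')$, with $A$ a homogeneous operator on $\mathcal{F}_L$. Both classes are closed under products. For $A$ Levi and $B$ outer,
\begin{equation}\label{split}
BA=v^{(\wt A,\wt B)}AB,\qquad\Tr(AB)=\Tr(A)\Tr(B).
\end{equation}

For $i\in L$ the operator $Y_i$ is Levi, and $X_i=\overline{X}_i+E_i$ with $\overline{X}_i$ Levi and $E_i$ outer. For $j\le p$ the operator $X_j$ is outer. A nonempty product of the $\overline{X}_i$ has nonzero weight, so \eqref{split} has the following consequence.

\begin{itemize}
\item[$(*)$] The trace of a polynomial in outer operators and the $X_i$, $i\in L$, does not change if each such $X_i$ is replaced by $E_i$.
\end{itemize}

\begin{lem}\label{outer}
The operators $g_{\theta_j}$ are outer. In particular, $G_N$ is outer.
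\end{lem}

\begin{proof}
Every $\ad_i$ kills $g_{\theta_j}$, so $g_{\theta_j}$ preserves $\mathcal{F}_P$. It remains to show that it commutes with right multiplication $R_k$ by $X_k$, for $k\in L$. This holds for $Y_j$. For $i\in L$ we have $[Y_i,R_k]u=\delta_{ik}(1-q)v^{(\alpha_i,\wt u)}u$. If $f$ commutes with $R_k$, the two terms of $[\ad_i(f),R_k]$ therefore cancel. So every $g_\mu$ commutes with $R_k$.
\end{proof}

Define the Levi operators $\bG_i^{(m)}=\lim_kY_i^k\overline{X}_i^{\,k+m}$. They satisfy $Y_i\bG_i^{(m)}=\bG_i^{(m-1)}$, and those belonging to distinct non-adjacent nodes commute. Since $E_i\overline{X}_i=q\overline{X}_iE_i$, the $q$-binomial formula gives
\begin{equation}\label{expand}
\Gamma_i^{(m)}=\sum_{a\ge0}\bG_i^{(m-a)}\frac{E_i^a}{(q)_a}.
\end{equation}
This sum, like those below, is finite on each weight space. By \eqref{split} and \eqref{expand}, the product of the $\bG_i^{(0)}$ in any order has trace $C$.

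\subsection{The Exchange Relation}
For $i\in L$ put $\epsilon_i(f)=fE_i-v^{-(\alpha_i,\wt f)}E_if$. If $A$ is a Levi operator, then \eqref{split} gives
\begin{equation}\label{epsA}
\epsilon_i(Af)=A\,\epsilon_i(f),\qquad\epsilon_i(fA)=v^{-(\alpha_i,\wt A)}\epsilon_i(f)A.
\end{equation}

\begin{lem}\label{exchange}
Let $i=h_k$ and $n=n_k$, and let $R$ be a product of operators $\epsilon_l$. Then
$$\bG_i^{(m)}R(G_{k-1})=\sum_{a\ge0}\frac{v^{\,na-\binom{n+1}{2}-m'(\alpha_i,\wt f_a)}}{(q)_a}\,f_a\,\bG_i^{(m')},$$
where $f_a=R\epsilon_i^a(G_k)$ and $m'=m+n-a$.
\end{lem}

\begin{proof}
By \eqref{epsA} it suffices to treat $R=1$. Drop the index $i$ and put $S=-qEY$. This operator is nilpotent on each weight space. From $YE=qEY$ we get $(EY)^a=q^{\binom a2}E^aY^a$. Also
$$\bG^{(m-a)}E^a=q^{a^2-am}E^aY^a\,\bG^{(m)}.$$
So \eqref{expand} says that $\Gamma^{(m)}=(q^{-m}S;q)_\infty\bG^{(m)}$. By \eqref{passG},
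\begin{equation}\label{conj}
\bG^{(m)}G_{k-1}=v^{nm+\binom n2}\,(q^{-m}S;q)_\infty^{-1}\,G_k\,(q^{-m-n}S;q)_\infty\,\bG^{(m+n)}.
\end{equation}
Let $S_{\mathrm l}$ and $S_{\mathrm r}$ be left and right multiplication by $S$. They commute, so by the $q$-binomial theorem the product of the three middle factors of \eqref{conj} is
$$\sum_{a\ge0}\frac{q^{-ma}}{(q)_a}\prod_{c=0}^{a-1}\big(S_{\mathrm l}-q^{c-n}S_{\mathrm r}\big)\,G_k.$$
Put $H_c=\epsilon^c(G_k)Y^c$. Then $(\alpha_i,\wt H_c)=-n$, and $YH_c=v^{2c-n}H_cY$ by \eqref{passG}. Using \eqref{epsA},
$$SH_c-q^{c-n}H_cS=q^{1+c-n}\epsilon(H_c)Y=q^{1+2c-n}H_{c+1}.$$
The product over $c$ therefore sends $G_k$ to $q^{a^2-an}H_a$. Hence
$$\bG^{(m)}G_{k-1}=\sum_a\frac{v^{nm+\binom n2-2am'}}{(q)_a}\,\epsilon^a(G_k)\,\bG^{(m')}.$$
This is the claim, since $m=m'-n+a$ and $(\alpha_i,\wt\epsilon^aG_k)=2a-n$.
\end{proof}

\subsection{Proof of Theorem \ref{intro1}}
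For $\gamma=\sum_{i\in L}\gamma_i\alpha_i$, write $\bG^{(-\gamma)}$ for the product of the $\bG_i^{(-\gamma_i)}$. At first the order is $p+1,\dots,r$, and it will change in the course of the proof. Substitute \eqref{expand} into \eqref{start}, and move the $E_i$ to the left using \eqref{split}. With $E^{(\gamma)}$ defined like $X^{(\gamma)}$, this gives
$$C\,J^P_d=\sum_{\gamma\ge0}v^{(\gamma,\gamma)-b(\gamma,\gamma)-b(d,d)}\Tr\big(E^{(\gamma)}\,\bG^{(-\gamma)}\,G_0\,X^{(d)}\big).$$

Fix $\gamma$ and put $\gamma^0=\gamma$. We transform this term in $N$ steps. Before step $k$ we have a sum of multiples of traces
$$\Tr\big(E^{(\gamma)}\,\bG^{(-\gamma^{k-1})}\,\epsilon_{h_1}^{a_1}\cdots\epsilon_{h_{k-1}}^{a_{k-1}}(G_{k-1})\,X^{(d)}\big),$$
in which the operator has weight zero. Orient each edge of the diagram of $L$ towards the node whose factor in $\bG$ lies further to the right. We will see inductively that this is the original orientation with the arrows at $h_1,\dots,h_{k-1}$ reversed in turn.

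Then $i=h_k$ is a sink, so its factor commutes to the right end of $\bG$. Apply Lemma \ref{exchange}, and call the summation index $a_k$. Put $\gamma^k=\gamma^{k-1}-(n_k-a_k)\alpha_i$, so that $m'=-(\omega_i,\gamma^k)$.

Now move $\bG_i^{(m')}$ past $X^{(d)}$, around the trace, and past $E^{(\gamma)}$. It arrives at the left end of $\bG$, so the arrows at $i$ have been reversed. By \eqref{cyc} and \eqref{split}, this move contributes the factor
$$z^{-m'\alpha_i}\,v^{-m'(\alpha_i,\,d+\gamma)}.$$
The total weight is zero, so $\wt f_{a_k}+d+\gamma=\gamma^k$. Altogether, step $k$ contributes
$$\frac{1}{(q)_{a_k}}\;v^{(\omega_i,\gamma^k)(\alpha_i,\gamma^k)+n_ka_k-\binom{n_k+1}{2}}\;z^{(\omega_i,\gamma^k)\alpha_i}.$$

After step $N$, every factor other than $\bG^{(-\gamma^N)}$ is outer, by Lemma \ref{outer}. By \eqref{split} the trace vanishes unless $\gamma^N=0$. This condition determines $\gamma$ from $a$, and makes the $\gamma^k$ agree with those in \eqref{Fdef}. When $\gamma^N=0$, the trace is
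$$C\,\Tr\big(E^{(\gamma)}\,\epsilon_{h_1}^{a_1}\cdots\epsilon_{h_N}^{a_N}(G_N)\,X^{(d)}\big).$$
By $(*)$ we may replace every $E_i$ by $X_i$, and hence every $\epsilon_i$ by $\delta_i$. By \eqref{cyc} and $X^{(d)}X^{(\gamma)}=X^{(d+\gamma)}$, the result is
$$C\,z^\gamma\,\Lambda\big(\delta_{h_1}^{a_1}\cdots\delta_{h_N}^{a_N}G_N\big).$$

Each sum taken above converges $z$-adically, and only finitely many of the final terms are nonzero. Collecting the factors and dividing by $C$, we obtain
$$J^P_d(z,q)=\sum_av^{F(a)}z^{\kappa(a)}\Lambda\big(\delta^{(a)}G_N\big).$$
This is an identity of rational functions. Set $z=q^\lambda$ and apply Proposition \ref{pertrace}. \qed

\section{Mirrors Without Corrections}

\subsection{Proof of Theorem \ref{intro2}}
Here $p=1$, and we write $\theta=\theta_1$. If $L$ is empty, the claim is Theorem \ref{intro1}. Otherwise we use Lemma \ref{pass} directly, and postpone the splitting of the $\Gamma_i$ to the end. In this proof $\doteq$ also allows a monomial in $z$. We first show that
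\begin{equation}\label{goal}
C\,J^P_d\doteq\frac{1}{(q)_d^2}\Tr\big(\Gamma_2^{(m_2)}\cdots\Gamma_r^{(m_r)}\,g_\theta^{d_1}X_1^{d_1}\big),\qquad\text{where }\sum_{i\in L}m_i\alpha_i=d_1(\theta-\alpha_1).
\end{equation}

Suppose first that $G$ has type $A$, or that $1$ is the branch node. Number $L$ by decreasing distance from node $1$. In \eqref{start}, move $Y_1^{d_1}$ to the left through $\Gamma_r,\dots,\Gamma_2$. By Lemma \ref{pass}, each step adds the corresponding simple root. We arrive at the root $\sum_i\alpha_i$, which is dominant for $L$ and so equals $\theta$. Move $g_\theta^{d_1}$ around the trace to the right end. By \eqref{grel} it commutes with $X_1$ up to a power of $v$, and \eqref{goal} follows.

Now suppose that $1$ is an end node, with neighbor $i_0$, and number $L$ arbitrarily. Take a reduced word adapted to the opposite orientation and read it backwards. This gives a word $(h_1,\dots,h_N)$ which is adapted to some orientation, and which carries that orientation to the one given by our numbering. Order the $\Gamma_i$ in \eqref{start} according to the initial orientation.

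At step $k$, move the factor $\Gamma^{(m)}_{h_k}$ past $G_{k-1}$ by \eqref{passG}. If $h_k\ne i_0$, it commutes with $X_1$, and we carry it around the trace to the left end. If $h_k=i_0$, we carry it around the trace together with $X_1^{d_1}$, and then return $X_1^{d_1}$ to the right end. This is possible for two reasons. First, $X_1$ commutes with $\Gamma_i^{(m)}$ for $i\neq i_0$. Second, $w_k\alpha_1\ne\alpha_1$, so by \eqref{grel} $X_1$ commutes with $G_k$ up to a power of $v$. After $N$ steps we reach \eqref{goal}.

Finally, substitute \eqref{expand} into \eqref{goal}. Since $g_\theta$ and $X_1$ are outer, \eqref{split} shows that only the term with $a=m_i$ in each factor contributes. By $(*)$ and \eqref{cyc}, we get $C\,J_d^P\doteq C\,\Lambda(G_N)$. Proposition \ref{pertrace} completes the proof. \qed

\subsection{Minuscule Varieties}
Let $G/P$ be minuscule. Then $\theta=\sum c_i\alpha_i$ is the highest root. Regard $d$ as an integer. For $\lambda=0$, Theorem \ref{intro2} reads
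\begin{equation}\label{minus}
(q)_d\prod_{i=1}^r(q)_{c_id}\cdot J^P_d(1,q)\doteq\CT\big(y_\theta^d\,x_1^{c_1d}\cdots x_r^{c_rd}\big).
\end{equation}
In the weight basis of $V(\omega_1)$, the matrix entries of the $\mathsf{f}_i$ are $0$ or $1$. So $y_\theta$ is a sum of monomials whose coefficients are powers of $v$, and the right side of \eqref{minus} is a positive sum without cancellation.

\begin{ex}
For $Gr(2,4)$, let $1$ be the middle node and take the word $(1,2,3,1)$. Then
$$x_1=t_1+t_4,\qquad x_2=t_2,\qquad x_3=t_3,\qquad y_\theta\doteq x_1(t_1t_2t_3t_4)^{-1}.$$
By \eqref{Dcomm}, the right side of \eqref{minus} is, up to a power of $v$, the coefficient of $t_1^dt_4^d$ in $x_1^{2d}$. This coefficient is $(q)_{2d}/(q)_d^2$. Hence $J^P_d(1,q)=(q)_{2d}/(q)_d^6$, as expected for a quadric in $\mathbb{P}^5$.
\end{ex}

\end{document}
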